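\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{req}{Remark}
\newtheorem{question}{Question}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\let\e=\varepsilon
\let\mc=\mathcal

\title{\bf The linear conjecture for heterogeneous renewal equations and epidemic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonlinear renewal equations for the spread of a population or an epidemic, with no monotonicity assumption. Van den Bosch, Metz and Diekmann conjectured in 1990 that such a model spreads like its linearization, provided crowding never enhances reproduction and is felt only nearby. We first construct compactly supported moving subsolutions for space-time periodic kernels. We then prove the conjecture for bounded populations in which crowding never shuts off reproduction completely. Without this proviso we show that it is false, but that it remains true for small inocula if individuals can outrun the front. Finally, we apply our results to a seasonal epidemic with mobile susceptibles and to a structured population.
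\end{abstract}

\section{Introduction}

\subsection{Motivations: the speed of an invasion}

Following Diekmann \cite{Di} and Thieme \cite{T1}, the speed of a biological invasion is commonly computed from the linear renewal equation
\begin{equation}\label{lin}
b(t,x)=\int_0^t\int_{\R^N}\Gamma(\tau,z)\,b(t-\tau,x-z)\,dz\,d\tau+f(t,x).
\end{equation}
Here $b$ is the rate of births, or of new cases, and $f$ is the inoculum. The kernel $\Gamma(\tau,z)$ is the rate at which an individual of age $\tau$, living in a virgin environment, produces offspring at displacement $z$ from its birthplace. If $\Gamma$ is isotropic and $R_0:=\iint\Gamma>1$, the speed is
\begin{equation}\label{speed}
c^\star=\inf\Big\{c>0\ :\ \exists\rho>0,\ \iint\Gamma(\tau,z)e^{-\rho(c\tau-z_1)}dz\,d\tau\le1\Big\}.
\end{equation}
Real populations alter their environment and do not obey \eqref{lin}. The use of \eqref{speed} therefore rests on a principle put forward by van den Bosch, Metz and Diekmann \cite{BMD} and discussed by Mollison \cite{Mo}, which we paraphrase.

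\medskip\noindent{\bf The linear conjecture.} \emph{A nonlinear model spreads with the speed of its linearization if
\begin{itemize}
\item[(i)] an individual never reproduces more in an occupied environment than in a virgin one;
\item[(ii)] the influence of an individual on the environment far from its position is negligible.
\end{itemize}}

The conjecture is routinely invoked in ecology, see for instance \cite{NC}. It is known for order-preserving models \cite{Di,T1,Lui}, including periodic ones \cite{W}; see \cite{Wo,FRZ} for recent results on epidemic models. It is also known for models that can be bracketed between two order-preserving ones \cite{T2,HZ,LLW,WKS}. Beyond these classes, it has been verified one family at a time, for example for the nonlocal Fisher--KPP equation \cite{HR}, non-cooperative KPP systems \cite{Gi} and prey-predator systems \cite{DGM}. Avery \cite{Av} treats general reaction-diffusion systems, under spectral hypotheses and for data close to a front. The failure of linear determinacy in competition systems \cite{HH} is not a counterexample: there the invader improves its environment, which violates (i). To our knowledge, no earlier result covers an unspecified feedback subject only to conditions like (i) and (ii). This is the purpose of the present paper.\\

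Our starting point is the work of Ducasse \cite{Du} on the periodic Diekmann--Thieme equation. He approximates the principal periodic eigenvalue by truncation, continues the eigenfunction to complex exponents, and cuts off its real part. This gives subsolutions supported in a moving strip, a device with antecedents in reaction-diffusion theory \cite{AW,BHN}. He then concludes by comparison. We extend his construction to moving balls and to kernels without symmetry.

Since we have no comparison principle, we need another way of finding a place where these subsolutions can be used. We launch them from the point where the births, suitably weighted, are maximal. Selecting such a point is familiar in blow-up analysis. The idea that a population which stays small must grow comes from persistence theory, and is used for spreading problems in \cite{DGM}.

\subsection{Connection with nonlinear models}\label{sec models}

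An individual is labelled by its time, place and type at birth,
$$p=(t,x,\iota)\in X:=\mathbb T\times\mathbb X\times\mc I .$$
Here $\mathbb T$ is $\R$ or $\Z$, and $\mathbb X$ is $\R^N$ or $\Z^N$, with Lebesgue or counting measure. The type space $\mc I$ is a compact metric space with a probability measure of full support. For $q=(t',x',\iota')$ we always write $\tau=t-t'$ and $z=x-x'$. We use the same letter for a kernel and its integral operator.

Whatever the feedback mechanism, the birth rate satisfies
\begin{equation}\label{eq}
b(p)=\int_X\gamma(p,q)\,b(q)\,dq+f(p),\qquad b=0\ \text{ for }t<0,
\end{equation}
where the \emph{realized} kernel $\gamma\ge0$ depends on the history of $b$. We never specify this dependence. We only compare $\gamma$ with the \emph{virgin} kernel $\Gamma(p,q)$. Here are two examples.

The first is an epidemic in $\R\times\R^N$, with incidence $b$ and susceptible fraction $S$:
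\begin{equation}\label{epi}
b=S\,\Gamma b+f,\qquad \partial_tS=d\Delta S-\beta(x)S\,\Gamma b+\varrho(1-S),\qquad S(0,\cdot)=1 .
\end{equation}
The constants $d,\varrho\ge0$ account for the mobility and the renewal of the susceptibles, and $\beta$ is continuous, positive and periodic. Here $\gamma=S\Gamma$. When $d=\varrho=0$ and $\Gamma$ is autonomous, $-\ln S$ solves a monotone integral equation, as in \cite{Du}. Mobility, renewal and seasonality each destroy this reduction.

The second is the stage-structured model of \cite{NC}, in $\Z\times\R^N\times\{1,\dots,I\}$:
\begin{equation}\label{ide}
b_i(t+1,x)=\sum_{j}\int_{\R^N}K_{ij}(x-x')A_{ij}\big(b(t,x')\big)b_j(t,x')\,dx',\qquad b(0,\cdot)=f .
\end{equation}

\subsection{Invasion times}

A population governed by \eqref{eq} may oscillate, or vanish behind the front. We therefore record when it first reaches a given place. For $(k,\ell)\in\Z\times\Z^N$, the \emph{cell} $(k,\ell)$ is the set of $p$ with $t\in[k,k+1)$ and $x\in\ell+[0,1)^N$. We let $B(k,\ell)$ be the integral of $b$ over this cell.

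\begin{definition}
For $\eta>0$, the \emph{invasion time} of $\ell\in\Z^N$ and the \emph{invaded set} at time $t$ are
$$T_\eta(\ell):=\inf\{k:\ B(k,\ell)\ge\eta\},\qquad \Omega_\eta(t):=\{\ell:\ T_\eta(\ell)\le t\}.$$
\end{definition}

\begin{question}\label{q1}
Is the asymptotic behavior of $T_\eta$ determined by $\Gamma$ alone?
\end{question}

\begin{question}\label{q2}
Are (i) and (ii) sufficient for this, or is a further condition needed?
\end{question}

\subsection{Results of the paper}

\subsubsection{General hypotheses}\label{sec hyp}

The hypotheses of this section are in force throughout.

\medskip\noindent\emph{The virgin kernel.} The function $\Gamma\ge0$ is lower semicontinuous and vanishes for $\tau\le0$. It is invariant when $p$ and $q$ are translated by the same element of $\Z\times\Z^N$. We assume that
\begin{equation}\label{G1}
\sup_p\int\Gamma(p,q)e^{-\alpha_0\tau}dq<1\quad\text{for some }\alpha_0>0 .
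\end{equation}
We also assume irreducibility: for each $R>0$ there is $\tau_R>0$ such that the iterated kernels satisfy
\begin{equation}\label{G2}
\sum_{i\ge1}\Gamma^i(p,q)>0\quad\text{ if }|z|\le R\text{ and }\tau\ge\tau_R .
\end{equation}
For $\zeta=(\alpha,\xi)\in\R\times\R^N$, let
$$\mc S_\zeta\phi(p):=\int\Gamma(p,q)e^{-\alpha\tau+\xi\cdot z}\phi(q)\,dq .$$
Let $\mc Z$ be the set of $\zeta$ such that $\mc S_\zeta\phi\le\phi$ for some periodic $\phi:X\to[1,+\infty]$ that is integrable on a cell. When $\mc S_\zeta$ has a principal periodic eigenvalue, this means that the eigenvalue is at most $1$. Define
$$\Lambda(v):=\inf_{(\alpha,\xi)\in\mc Z}(\alpha-\xi\cdot v),\qquad W:=\{\Lambda\ge0\},\qquad T^\star(x):=\inf\{t>0:\ x\in tW\}.$$
The concave function $\Lambda\le\alpha_0$ is the linear growth rate seen at velocity $v$, and $T^\star$ is the linear prediction for the invasion time. We let $D$ be the interior of $\{\Lambda>-\infty\}$. We assume that the population can grow at rest:
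\begin{equation}\label{G3}
\Lambda(0)>0 .
\end{equation}
For an isotropic kernel as in \eqref{lin}, \eqref{G3} means $R_0>1$, and $W$ is the ball of radius \eqref{speed}. No symmetry and no decay of the tails is assumed, so $W$ may be unbounded.

\medskip\noindent\emph{The population.} The inoculum $f\ge0$ is bounded, compactly supported in $\{t\ge0\}$, and $\int f>0$. The function $b$ solves \eqref{eq} and $0\le b\le M$ for some constant $M$.

\medskip\noindent\emph{The two conditions of the conjecture.} Condition (i) reads
\begin{equation}\label{H1}
0\le\gamma\le\Gamma .
\end{equation}
To express (ii), let $\Phi(j,r)\ge0$ bound the influence of a birth, $j$ time units later and at displacement $r$. The \emph{crowding} in a cell is
$$\E(k,\ell):=\sum_{j\ge0}\sum_{r\in\Z^N}\Phi(j,r)B(k-j,\ell-r).$$
We assume that
\begin{equation}\label{H2a}
\Phi\text{ is bounded, and }\sum_{|r|\ge\delta j}\Phi(j,r)<+\infty\ \text{ for every }\delta>0 .
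\end{equation}
Thus the influence may last forever and may diffuse, but it is summable outside every cone around the time axis. Finally, for each $L\in\N$ we assume that there is a nonincreasing function $\psi_L:[0,+\infty)\to[0,1]$ with $\psi_L(0^+)=1$ such that
\begin{equation}\label{H2b}
\gamma(p,q)\ge\psi_L(\E)\,\Gamma(p,q)\quad\text{ if }\ 1/L\le\tau\le L\ \text{ and }\ |z|\le L,
\end{equation}
where $\E$ is evaluated in the cell of $p$.

The conjecture was stated in words, and \eqref{H1}--\eqref{H2b} is our reading of it. These are only inequalities. They require no monotonicity, continuity or periodicity of the feedback.

\subsubsection{Results on the renewal equation \eqref{eq}}

Our main result answers Question \ref{q1} when crowding, however strongly it reduces reproduction, never shuts it off:
\begin{equation}\label{P}
\psi_L(E)>0\quad\text{ for all }L\in\N\text{ and }E\ge0 .
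\end{equation}

\begin{theorem}\label{th main}
Assume \eqref{P}. There is $\eta_0>0$ such that, for every $\eta\in(0,\eta_0]$,
$$T_\eta(\ell)=T^\star(\ell)+o(|\ell|)\qquad\text{as }|\ell|\to+\infty .$$
If moreover $\sum\Phi<+\infty$, the population persists behind the front: there is $\eta_1>0$ such that, for every compact subset $K$ of the interior of $W$,
$$B(k,\ell)\ge\eta_1\quad\text{ for all large }k\text{ and all }\ell\in kK\cap\Z^N .$$
\end{theorem}

The next two statements answer Question \ref{q2}. For small inocula, \eqref{P} can be replaced by a condition on $\Gamma$ alone, which says that the linear speed is finite and that some lineages move faster:
\begin{equation}\label{R}
W\text{ is bounded and }W\subset D .
\end{equation}

\begin{theorem}\label{th small}
Assume \eqref{R}, and fix a compact set $F\subset X$. There are $\e_0,\eta_0>0$, depending only on $\Gamma,M,\Phi,(\psi_L)$ and $F$, with the following property. If $f\le\e_0$ is supported in $F$ and $\eta\in(0,\eta_0]$, then $t^{-1}\Omega_\eta(t)\to W$ in the Hausdorff distance as $t\to+\infty$.
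\end{theorem}

Taken literally, however, the conjecture is false. Neither hypothesis of Theorem \ref{th small} can be removed.

\begin{prop}\label{prop ce}
There are two homogeneous models on $\Z\times\Z$, satisfying the general hypotheses, such that:
\begin{itemize}
\item[(a)] in the first, $W=[-2,2]$, but every inoculum at the origin, however small, spreads with speed $1$;
\item[(b)] in the second, \eqref{R} holds and $W\supset[-2,2]$, but some inoculum spreads with speed $1$.
\end{itemize}
\end{prop}

\begin{req}
No power saving in the error term of Theorem \ref{th main} should be expected at this level of generality. For the nonlocal Fisher--KPP equation, a slowly decaying competition kernel already produces an algebraic delay \cite{BHR}.
\end{req}

\subsubsection{Application to the models \eqref{epi} and \eqref{ide}}

\begin{theorem}\label{th appli}
Let $\Gamma$ satisfy the hypotheses of Section \ref{sec hyp} and $\Gamma\le Ce^{-c(\tau+|z|)}$ for some $C,c>0$.
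\begin{itemize}
\item[(a)] The epidemic \eqref{epi} satisfies $T_\eta(\ell)=T^\star(\ell)+o(|\ell|)$ for small $\eta$, whatever $d,\varrho\ge0$. If $\varrho>0$, it persists behind the front.
\item[(b)] Suppose that $\Gamma$ is the linearization at $0$ of \eqref{ide}. Let each $A_{ij}$ be continuous, and either identically zero or such that $0<A_{ij}\le A_{ij}(0)$. Then both conclusions of Theorem \ref{th main} hold for every bounded solution of \eqref{ide}.
\end{itemize}
\end{theorem}

Section \ref{sec lin} deals with the linear equation. Theorems \ref{th main} and \ref{th small} and Proposition \ref{prop ce} are proved in Section \ref{sec nonlin}, and Theorem \ref{th appli} in Section \ref{sec appli}. The letters $c,C$ denote positive constants that may change from line to line.

\section{The linear equation}\label{sec lin}

\subsection{Approximation of the principal eigenvalue}

Since $\Gamma$ is lower semicontinuous, it is the increasing limit of continuous periodic kernels $\Gamma_n\ge0$ supported in $\{1/n\le\tau\le n,\ |z|\le n\}$. By \eqref{G2}, monotone convergence and compactness, for every $R$ and every $s\ge\tau_R$ there are $n$ and $c$ such that
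\begin{equation}\label{chain}
\sum_{i=1}^n\Gamma_n^i(p,q)\ge c\quad\text{ if }|z|\le R\text{ and }\tau_R\le\tau\le s .
\end{equation}

Let $\mc S_{n,\zeta}$ be defined like $\mc S_\zeta$, with $\Gamma_n$ in place of $\Gamma$. It is compact on the continuous periodic functions. By \eqref{chain}, there is $n_0$ such that
\begin{equation}\label{doeblin}
\sum_{i=1}^{n_0}\mc S_{n,\zeta}^i\phi\ge c_\zeta\int_{\rm cell}\phi\qquad\text{ for all }n\ge n_0\text{ and all periodic }\phi\ge0,
\end{equation}
with $c_\zeta>0$. From now on $n\ge n_0$.

We use two classical results. By the Krein--Rutman theorem \cite{KR}, a compact strongly positive operator has a positive eigenfunction, and the associated eigenvalue is algebraically simple. We apply this to the sum in \eqref{doeblin}, which commutes with $\mc S_{n,\zeta}$. It follows that $\mc S_{n,\zeta}$ has a simple isolated eigenvalue $\lambda_n(\zeta)>0$, with a positive eigenfunction. Secondly, a simple isolated eigenvalue of a holomorphic family of operators, and its normalized eigenfunction, are locally holomorphic \cite[Chapter 7]{Kato}.

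\begin{lemma}\label{lem approx}
The sets $\mc Z_n:=\{\lambda_n\le1\}$ are closed, convex and nonincreasing in $n$, and their intersection is $\mc Z$. Moreover,
\begin{equation}\label{shift}
\lambda_n(\alpha+s,\xi)\le e^{-s/n}\lambda_n(\alpha,\xi)\quad\text{ for }s\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\mc S_{n,\zeta}\phi\le\lambda\phi$, where $\inf\phi>0$ and $\phi\not\equiv+\infty$. A multiple of $\phi$ dominates the positive eigenfunction, so iterating gives $\lambda_n(\zeta)\le\lambda$. This observation yields the monotonicity in $n$, the inclusion $\mc Z\subset\mc Z_n$, and \eqref{shift}, since $\tau\ge1/n$ on the support of $\Gamma_n$. Applied to geometric means of eigenfunctions, it yields the convexity, by H\"older's inequality. Closedness follows from the continuity of $\lambda_n$.

Now let $\zeta$ belong to every $\mc Z_n$, and let $\phi_n$ be the eigenfunction with $\min\phi_n=1$. Evaluating \eqref{doeblin} at a minimum point gives $c_\zeta\int_{\rm cell}\phi_n\le n_0$. By Fatou's lemma, $\phi:=\liminf\phi_n\ge1$ is integrable on a cell and $\mc S_{n,\zeta}\phi\le\phi$ for every $n$. Letting $n\to+\infty$, we get $\zeta\in\mc Z$.
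\end{proof}

\begin{lemma}\label{lem W}
The origin is interior to $W$, and $\Lambda>0$ in the interior of $W$. In particular, $T^\star$ is sublinear and Lipschitz continuous, and $W=\{T^\star\le1\}$.
\end{lemma}

\begin{proof}
Let $(\alpha,\xi)\in\mc Z$, so that $\alpha\ge\Lambda(0)>0$, and let $\phi$ be an associated function. Use \eqref{chain} with $R=1+2\sqrt N$ and $s=\tau_R+1$, at a point where $\phi\le2\inf\phi$. This gives $2n\ge ce^{-\alpha s+|\xi|}$, hence $|\xi|\le C(1+\alpha)\le C'\alpha$. Therefore $\Lambda(v)>0$ for $|v|<1/C'$. The rest follows from the concavity and upper semicontinuity of $\Lambda$.
\end{proof}

We can already prove that the population is no faster than predicted.

\begin{prop}\label{prop upper}
There is $C$ such that $b\le C\|f\|_\infty e^{\alpha_0t}$. For every $\e>0$ there are $C,c$, depending on $f$ only through a compact set containing its support, such that
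$$B(k,\ell)\le C\|f\|_\infty e^{-c|\ell|}\qquad\text{ if }\ k\le T^\star(\ell)-\e|\ell| .$$
\end{prop}

\begin{proof}
By \eqref{H1}, $b\le f+\Gamma b$. Since $b\le Me^{\alpha_0t}$, \eqref{G1} shows that $\Gamma^ib\to0$. Hence $b\le\sum_{i\ge0}\Gamma^if$, and the first bound follows from \eqref{G1}.

Let $(\alpha,\xi)\in\mc Z$, with associated function $\phi$, and let $\alpha'>\alpha$. Then $\mc S_{(\alpha',\xi)}\phi+c\le\phi$, where
$$c=\min_p\int\Gamma_{n_0}(p,q)e^{\xi\cdot z}\big(e^{-\alpha\tau}-e^{-\alpha'\tau}\big)dq>0 .$$
So $h=C\|f\|_\infty\phi\,e^{\alpha't-\xi\cdot x}$ satisfies $h\ge\Gamma h+f$ for $C$ large. It follows that $b\le h$, and
\begin{equation}\label{expo}
B(k,\ell)\le C\|f\|_\infty e^{\alpha'k-\xi\cdot\ell}.
\end{equation}
The set $\{(t,x):|x|=1,\ 0\le t\le T^\star(x)-\e\}$ is compact. At each of its points $x\notin(t+\e/2)W$, so that $\alpha't-\xi\cdot x<0$ for some $(\alpha',\xi)$ as above. We conclude by extracting a finite cover and using \eqref{expo}.
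\end{proof}

\subsection{Compactly supported subsolutions}

The next result is our version of the construction in \cite[Section 3.2]{Du}.

\begin{prop}\label{prop sub}
Let $v\in D$ and $a<\Lambda(v)$. There are $n\in\N$, $\e\in(0,1)$, $L_1>0$ and a function $w$ on $X$ such that
$$w\le(1-\e)\Gamma_nw,\qquad c\,\mathbf 1_{\{|x-vt|\le\sqrt N\}}\le e^{-at}w\le C\,\mathbf 1_{\{|x-vt|\le L_1\}} .$$
\end{prop}

\begin{proof}
\emph{Step 1. Choice of a real exponent.}\\
We claim that, for large $n$, we have $\lambda_n(a+\xi\cdot v,\xi)>1$ for all $\xi$. Otherwise, along a subsequence, $(a+\xi_n\cdot v,\xi_n)\in\mc Z_n$ for some $\xi_n$. If $(\xi_n)$ has a limit point, Lemma \ref{lem approx} gives $\Lambda(v)\le a$, which is false. If not, we may assume that $|\xi_n|\to+\infty$ and $\xi_n/|\xi_n|\to\theta$. By convexity, the half-line $\{(\alpha_0+s\,\theta\cdot v,s\theta):s\ge0\}$ then lies in every $\mc Z_n$, hence in $\mc Z$. So $\Lambda(v+\rho\theta)=-\infty$ for all $\rho>0$, contradicting $v\in D$.

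The function $\Lambda$ is continuous in $D$. The claim therefore also holds for the $2N$ velocities $v\pm\rho e_i$, for some $\rho>0$. Fix $n$ for which it holds for all of them. By \eqref{shift},
$$\mu(\xi):=\lambda_n(a+\xi\cdot v,\xi)>e^{\rho|\xi|_\infty/n}.$$
Thus $\mu$ attains its minimum $\mu^\star>1$ at some $\xi^\star$, where $\nabla\mu(\xi^\star)=0$. Choose $\e$ with $\nu:=(1-\e)\mu^\star>1$.

Write $y=x-vt$. Let $\phi_\xi$ be the eigenfunction associated with $\mu(\xi)$, normalized at a fixed point, and let $h_\xi:=\phi_\xi e^{at-\xi\cdot y}$. Then $\Gamma_nh_\xi=\mu(\xi)h_\xi$ for real $\xi$, and also for complex $\xi$ near $\xi^\star$. With $h:=h_{\xi^\star}$, the formula
$$Pu:=\frac{\Gamma_n(hu)}{\mu^\star h}$$
defines a Markov operator. One step of $P$ changes $y$ by at most $R_1:=n(1+|v|)$.

\medskip\emph{Step 2. The operator $P$ moves mass in every direction.}\\
We show that for every $A>0$ there are $k\in\N$ and $\pi_0\in(0,1]$ such that
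\begin{equation}\label{move}
P^k\big(p,\{q:\ \theta\cdot(y(q)-y(p))\ge A\}\big)\ge\pi_0\quad\text{ for all }p\in X,\ |\theta|=1 .
\end{equation}
Take $s$ such that $\mu(\xi^\star-s\theta)\ge2\mu^\star$ for all unit $\theta$. The function $h_{\xi^\star-s\theta}/h$ is an eigenfunction of $P$ with eigenvalue at least $2$. It is comparable with $e^{s\theta\cdot y}$, uniformly in $\theta$. Therefore
$$\int e^{s\theta\cdot(y(q)-y(p))}P^k(p,dq)\ge2^k/C .$$
If $2^k/C\ge e^{sA}+1$, we obtain \eqref{move} with $\pi_0=e^{-skR_1}$.

\medskip\emph{Step 3. Complex exponents.}\\
For small $\sigma>0$, let
$$u:=\sum_{j=1}^N\Re\Big(\frac{h_{\xi^\star+{\rm i}\sigma e_j}}{h}\Big)-N+\frac12,\qquad U(Y):=\sum_{j=1}^N\cos Y_j-N+\frac12 .$$
Then $|u-U(\sigma y)|\le C_0\sigma$ on $X$, with $C_0$ independent of $\sigma$. There is $c_0>0$ such that $|\nabla U|\ge c_0$ where $|Y|_\infty\le\pi/2$ and $|U|\le1/4$. We fix $k$ and $\pi_0$ given by Step 2 for $A=(2C_0+2)/c_0$. Since $\mu(\xi^\star+{\rm i}\sigma e_j)=\mu^\star+O(\sigma^2)$, we have
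\begin{equation}\label{almost}
P^ku\ge u-C\sigma^2 .
\end{equation}
Set $u^+:=\max(u,0)$ where $|\sigma y|_\infty\le\pi/2$, and $u^+:=0$ elsewhere. Since $U\le-1/2$ for $\pi/2\le|Y|_\infty\le\pi$, we have $u^+\ge u$ wherever $|\sigma y|_\infty\le\pi$. Let us check that, for $\sigma$ small,
\begin{equation}\label{subk}
\nu^kP^ku^+\ge u^+ .
\end{equation}
Take $p$ with $u^+(p)>0$. If $\sigma kR_1\le\pi/2$, then $u^+\ge u$ on the support of $P^k(p,\cdot)$. When $u(p)\ge\pi_0\sigma$, \eqref{subk} thus follows from \eqref{almost} and $\nu>1$.

When $0<u(p)<\pi_0\sigma$, we have $|\nabla U(\sigma y(p))|\ge c_0$. Apply \eqref{move} with $\theta$ the direction of this gradient. With probability at least $\pi_0$, Taylor's formula gives
$$u(q)\ge u(p)+c_0A\sigma-2C_0\sigma-C\sigma^2\ge\sigma .$$
Hence $P^ku^+(p)\ge\pi_0\sigma>u^+(p)$, and \eqref{subk} is proved.

Finally, let $w:=h\sum_{j=0}^{k-1}\nu^jP^ju^+$. Then
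$$(1-\e)\Gamma_nw-w=h\,(\nu^kP^ku^+-u^+)\ge0 .$$
The bounds on $w$ hold because $u^+$ is bounded, vanishes for large $|y|$, and exceeds $1/4$ for $|y|\le\sqrt N$ when $\sigma$ is small.
\end{proof}

\section{Linear determinacy}\label{sec nonlin}

\subsection{Transport of births}

By \eqref{eq} and \eqref{H2b},
\begin{equation}\label{super}
b\ge\psi_L(\E)\,\Gamma_nb\qquad\text{ for }n\le L .
\end{equation}
We draw two consequences. Their constants do not depend on the starting cell $(k_0,\ell_0)$. By the periodicity of $\Gamma$, we take this cell to be $(0,0)$ in the proofs.

\begin{lemma}\label{lem harnack}
For every $R>0$ there is an integer $s_R\ge1$ with the following property. Let $s\ge s_R$, let $L$ be large enough depending on $R$ and $s$, and let $\kappa\in(0,1]$. Suppose that $\psi_L(\E)\ge\kappa$ in the cells $(k_0+j,\ell_0+r)$ with $0\le j\le s$ and $|r|\le L$. Then
$$b\ge c\,B(k_0,\ell_0)\quad\text{ in the cells with }s_R\le j\le s\text{ and }|r|\le R,$$
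where $c$ depends only on $\Gamma$, $R$, $s$ and $\kappa$.
\end{lemma}

\begin{proof}
Take $s_R\ge\tau_{R+\sqrt N}+1$. By \eqref{chain}, there is $n$ such that $\sum_{i\le n}\Gamma_n^i(p,q)\ge c$ for $q$ in the cell $(0,0)$ and $p$ in the target cells. Let $\tilde b=b\mathbf 1_{\{t\ge0\}}$. If $L\ge R+n^2+2\sqrt N$, we can iterate \eqref{super} to get $b(p)\ge\kappa^i\,\Gamma_n^i\tilde b(p)$ for each $i\le n$. It remains to sum over $i$.
\end{proof}

Given $v$ and $L$, the \emph{tube} of length $s$ issued from $(k_0,\ell_0)$ is the set of cells $(k_0+j,m)$ with $0\le j\le s$ and $|m-\ell_0-jv|\le L$.

\begin{lemma}\label{lem launch}
Let $v\in D$ and $a<\Lambda(v)$. There are $L\in\N$ and $\e\in(0,1)$ such that, for all $\kappa\in(0,1]$ and $s_0\in\N\cup\{0\}$, the following holds with a constant $c>0$ independent of $s$. Suppose that $\psi_L(\E)\ge\kappa$ in a tube of length $s\ge L$, and that $\psi_L(\E)\ge1-\e$ in its cells with $j\ge s_0$. Then some cell of the tube with $j=s$ satisfies
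$$B\ge c\,e^{as}B(k_0,\ell_0).$$
\end{lemma}

\begin{proof}
Take $n,\e,L_1,w$ from Proposition \ref{prop sub}. Let $R=L_1+(n+1)|v|+\sqrt N$ and $\tilde w(t,x,\iota):=w(t-s_R,x,\iota)$. We choose $L\ge s_R+n$ so large that Lemma \ref{lem harnack} applies with $R$ and the length $s_R+n$, and that the tube contains the support of $\tilde w$ for $0\le t<s+1$. That lemma gives
$$b\ge cB(0,0)\,\tilde w\quad\text{ for }s_R\le t<s_R+n .$$
We extend this inequality up to time $s+1$, by successive time steps of length $1/n$. This is possible because $1/n\le\tau\le n$ on the support of $\Gamma_n$. By \eqref{super} and $\tilde w\le(1-\e)\Gamma_n\tilde w$, each step multiplies the constant by at least $\kappa$, and the steps after time $s_0$ leave it unchanged. Hence $b\ge c\kappa^{ns_0}B(0,0)\tilde w$ for $s_R\le t<s+1$. We conclude by integrating over $s\le t<s+1$, where the tube has a bounded number of cells.
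\end{proof}

\subsection{The leading cell}

Fix $a\in(0,\Lambda(0))$ and $\delta:=a/2$. For $\kappa_0>0$, the function $G(x):=T^\star(x)+\kappa_0|x|$ is sublinear and comparable with $|x|$. Given a target $\ell\in\Z^N$, let
$$g(k,m):=k+G(\ell-m).$$
This is the arrival time at $\ell$ of a traveller who leaves $m$ at time $k$ and is slower than the linear front. Since $B$ is bounded, nonzero and vanishes for $k<0$, the function $Be^{-\delta g}$ attains its maximum at some cell $(k^\star,m^\star)$. We call it a \emph{leading cell}. As $B\le M$,
\begin{equation}\label{early}
g(k^\star,m^\star)\le g(k,m)+\frac1\delta\ln\frac M{B(k,m)}\quad\text{ whenever }B(k,m)>0 .
\end{equation}

The next proposition takes the place of the comparison principle.

\begin{prop}\label{prop lead}
There are $\eta,C>0$, depending only on $\kappa_0,\Gamma,M,\Phi,(\psi_L)$, such that:
\begin{itemize}
\item[(a)] $B(k^\star,m^\star)\ge\eta$;
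\item[(b)] if \eqref{P} holds, then $T_\eta(\ell)\le k^\star+C$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1. Control of the crowding.}\\
Let $B^\star=B(k^\star,m^\star)$ and $\Theta:=B^\star e^{\delta(g-g(k^\star,m^\star))}$, so that $B\le\Theta$ everywhere. Since $g(k-j,m-r)\le g(k,m)-j+G(r)$, we get
\begin{equation}\label{crowd}
\E\le\omega(\Theta),\qquad\text{where }\ \omega(\theta):=\sum_{j,r}\Phi(j,r)\min\big\{M,\ \theta e^{\delta(G(r)-j)}\big\}.
\end{equation}
By \eqref{H2a}, the terms with $G(r)\ge j/2$ are summable. So are the others, because $\Phi$ is bounded and, for each $j$, their number is polynomial in $j$. Thus $\omega$ is finite and nondecreasing, and $\omega(0^+)=0$ by dominated convergence.

\medskip\emph{Step 2. The leading cell is not small.}\\
Take $L,\e$ from Lemma \ref{lem launch} for the velocity $0$ and the rate $a$, and take $c$ for $\kappa=1-\e$ and $s_0=0$. In the tube of length $s$ issued from the leading cell, $\Theta\le C_1B^\star e^{\delta s}$. Fix $s\ge L$ with $ce^{as}>C_1e^{\delta s}$. Suppose that $B^\star$ is so small that $\psi_L(\omega(C_1B^\star e^{\delta s}))\ge1-\e$. Then Lemma \ref{lem launch} provides a cell of the tube where $B\ge ce^{as}B^\star>\Theta$, which is impossible. This proves (a).

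\medskip\emph{Step 3. The leading cell is close to the target.}\\
Assume \eqref{P}. The compact set $\{G\le1\}$ lies in the interior of $W$. So does $\Sigma:=\{G=1+2\rho\}$, for some $\rho>0$. Choose a finite set $V\subset\Sigma$ such that every $v\in\Sigma$ satisfies $G(v-v')\le\rho$ for some $v'\in V$.

Suppose that $x:=\ell-m^\star\ne0$. Let $v=(1+2\rho)x/G(x)$, and pick $v'$ accordingly. For $0\le j\le G(x)/(1+2\rho)$,
$$G(x-jv')\le G(x-jv)+j\rho=G(x)-(1+\rho)j .$$
Since $\Lambda(v')>0$, we can take $L,\e$ from Lemma \ref{lem launch} for the velocity $v'$ and the rate $0$. In any tube of length $s\le G(x)/(1+2\rho)$ issued from the leading cell with this velocity,
$$\Theta(k^\star+j,m)\le C_2B^\star e^{-\delta\rho j}\le C_2Me^{-\delta\rho j}.$$
By \eqref{crowd}, the hypotheses of Lemma \ref{lem launch} hold with $\kappa=\psi_L(\omega(C_2M))>0$ and with some $s_0$ independent of $s$ and $\ell$. Hence $cB^\star\le C_2B^\star e^{-\delta\rho s}$ for every integer $s$ between $L$ and $G(x)/(1+2\rho)$. As $V$ is finite, it follows that $|\ell-m^\star|\le R$ for a constant $R$.

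Within a bounded distance of the leading cell we have $\Theta\le CM$, so $\E$ is bounded there. Lemma \ref{lem harnack} and (a) then give $B(k^\star+s_R,\ell)\ge c\eta$. This is (b), after decreasing $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}]
\emph{Step 1. Invasion times.}\\
For every $\eta,\e>0$, Proposition \ref{prop upper} gives $T_\eta(\ell)\ge T^\star(\ell)-\e|\ell|$ when $|\ell|$ is large.

For the converse, let $\eta_0$ and $\eta_\e$ be the constants of Proposition \ref{prop lead} for $\kappa_0=1$ and $\kappa_0=\e$. We first take $\kappa_0=\e$, and use \eqref{early} with a fixed cell where $B>0$. This gives
$$T_{\eta_\e}(\ell)\le T^\star(\ell)+\e|\ell|+C_\e .$$
We then take $\kappa_0=1$, and use \eqref{early} with the cell $(T_{\eta_\e}(\ell),\ell)$. This gives $T_{\eta_0}(\ell)\le T_{\eta_\e}(\ell)+C_\e$. Since $\eta_0$ does not depend on $\e$, the first assertion follows.

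\medskip\emph{Step 2. Persistence.}\\
Assume that $\sum\Phi<+\infty$. Then $\E$ is bounded, so Lemma \ref{lem harnack} applies at every cell. Take $L,\e$ from Lemma \ref{lem launch} for the velocity $0$ and the rate $a$, and $E>0$ with $\psi_L(E)\ge1-\e$. Choose an integer $R>L$ such that the sum of $M\Phi(j,r)$ over $\{j>R\}\cup\{|r|>R-L\}$ is at most $E/2$. By Lemma \ref{lem harnack},
$$B(k,m)\le C_RB(k+s_R,\ell)\quad\text{ for }|m-\ell|\le R .$$
Let $\eta\in(0,\eta_0]$ satisfy $C_R\eta\sum\Phi\le E/2$.

Suppose that $B(k_0,\ell)\ge\eta$, and that $B(k,\ell)<\eta$ for $k_0<k\le k_0+s+s_R$, where $s\ge L$. Then $B(k,m)\le C_R\eta$ for $k_0\le k\le k_0+s$ and $|m-\ell|\le R$. Hence $\E\le E$ in the part $j\ge R$ of the tube issued from $(k_0,\ell)$. Lemma \ref{lem launch} yields $ce^{as}\eta\le C_R\eta$, which bounds $s$.

After $T_{\eta_0}(\ell)$, the times at which $B(\cdot,\ell)\ge\eta$ therefore have uniformly bounded gaps. By Lemma \ref{lem harnack} again, $B(k,\ell)\ge\eta_1$ for all $k\ge T_{\eta_0}(\ell)+s_R$, where $\eta_1>0$ does not depend on $\ell$. We conclude with Step 1, since $\max_KT^\star<1$.
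\end{proof}

\subsection{Small inocula}

Without \eqref{P}, a subsolution cannot cross a crowded region. We send it ahead of the front instead.

\begin{proof}[Proof of Theorem \ref{th small}]
Let $\eta_0$ be given by Proposition \ref{prop lead}(a) for $\kappa_0=1$. We assume that $f\le1$ is supported in $F$. Since $W$ is bounded, Proposition \ref{prop upper} shows that $t^{-1}\Omega_\eta(t)$ is eventually contained in any neighborhood of $W$. It remains to prove that every point of $W$ is approached.

\medskip\emph{Step 1. There is no crowding ahead of the front.}\\
For every $\e>0$,
\begin{equation}\label{virgin}
\sup_{k\le T^\star(m)-\e|m|}\E(k,m)\to0\quad\text{ as }|m|\to+\infty,
\end{equation}
uniformly in $f$. Indeed, choose $\rho\in(0,1/2)$ such that $|r|\le\rho|m|$ implies
$$T^\star(m-r)-\tfrac\e2|m-r|\ge T^\star(m)-\e|m| .$$
In the sum defining $\E(k,m)$, only the indices $j\le k\le C|m|$ contribute. By Proposition \ref{prop upper}, the terms with $|r|\le\rho|m|$ add up to at most $C|m|^{N+1}e^{-c|m|}$. The other terms have $|r|>\rho|m|\ge\rho j/C$. Their sum is bounded by $M$ times the tail of a series that converges by \eqref{H2a}.

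\medskip\emph{Step 2. Escape from the initial focus.}\\
By \eqref{R}, some polytope contained in $D$ contains $W$ in its interior. Let $v_1$ be one of its finitely many vertices, so that $T^\star(v_1)>1$. Take $L,\e$ from Lemma \ref{lem launch} for $v_1$ and any admissible rate. Consider the infinite tube issued from a cell where $f$ has positive mass.

By \eqref{virgin}, $\psi_L(\E)\ge1-\e$ in this tube after some time $k_1$ independent of $f$. The same holds before $k_1$ if $f\le\e_0$ with $\e_0$ small, because $b\le C\e_0e^{\alpha_0t}$ and $\sum_r\Phi(j,r)<+\infty$ for each $j$. This determines $\e_0$. By Lemma \ref{lem launch}, for all large $k$ there is $m_k$ such that
$$|m_k-kv_1|\le C,\qquad B(k,m_k)>0 .$$

\medskip\emph{Step 3. Running just ahead of the front.}\\
Let $v\in\partial W$ and $\e\in(0,1)$. Since $\Lambda$ is continuous at $v$, there is $\e'\in(0,\e]$ such that $v':=(1+\e')v\in D$ and $\Lambda(v')>-\e$. Take $\xi$ with $\xi\cdot v=1$ and $\xi\cdot x\le T^\star(x)$ for all $x$. Some vertex $v_1$ satisfies $\xi\cdot v_1>1$.

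Consider the tube of Lemma \ref{lem launch} for the velocity $v'$ and the rate $-\e$, issued from $(k_2,m_{k_2})$. Its cells $(k,m)$ satisfy $|m|\le Ck$ and
$$T^\star(m)\ge\xi\cdot m\ge k\min\{\xi\cdot v_1,\,1+\e'\}-C,$$
with $C$ independent of $k_2$. By \eqref{virgin}, the lemma applies if $k_2$ is large. So for all large $k$ there is $\ell_k$ with $\ell_k-kv'$ bounded and $B(k,\ell_k)\ge ce^{-\e k}$.

\medskip\emph{Step 4. Conclusion.}\\
In this step $k$ is large and $C$ does not depend on $\e$. Let $(k^\star,m^\star)$ be a leading cell for the target $\ell_k$ and $\kappa_0=1$. Then $B(k^\star,m^\star)\ge\eta_0$, and \eqref{early} gives
$$k^\star+T^\star(\ell_k-m^\star)+|\ell_k-m^\star|\le(1+C\e)k .$$
In particular $|m^\star|\le Ck$, so $k^\star\ge T^\star(m^\star)-C\e k$ by Proposition \ref{prop upper}. Moreover,
$$T^\star(m^\star)+T^\star(\ell_k-m^\star)\ge T^\star(\ell_k)\ge k .$$
Hence $|\ell_k-m^\star|\le C\e k$. We have found $m^\star$ with $|m^\star-kv|\le C\e k$ and $T_{\eta_0}(m^\star)\le(1+C\e)k$. Since $\e$ is arbitrary and the compact set $W$ is the union of the segments $[0,v]$, $v\in\partial W$, the theorem follows.
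\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Proposition \ref{prop ce}]
Given a summable sequence $\Gamma(r)\ge0$, $r\in\Z$, consider
$$b(k,\ell)=\min\Big\{1,\ \sum_r\Gamma(r)\,\chi_r\big(b(k-1,\ell-r)\big)\,b(k-1,\ell-r)\Big\},\qquad k\ge1,$$
with $b(0,\cdot)=\theta\mathbf 1_{\{0\}}$ and $\theta\in(0,1]$. Here $\chi_r(s)=0$ if $|r|\ge2$ and $s\ge1$, and $\chi_r(s)=1$ otherwise. In words, saturated sites produce no long-distance dispersers.

This is an equation of the form \eqref{eq}, and \eqref{H1} holds. Let $\Phi(1,r)=\Gamma(r)$, and $\Phi(j,r)=0$ for $j\ne1$. If $\E$ is less than $1$ and less than every nonzero $\Gamma(r)$ with $|r|\le L$, then $\gamma=\Gamma$ for $|r|\le L$. So \eqref{H2a} and \eqref{H2b} hold. Furthermore,
$$\Lambda(v)=\inf_\xi\Big(\ln\sum_r\Gamma(r)e^{\xi r}-\xi v\Big),\qquad\text{so that }\ \Lambda(r)\ge\ln\Gamma(r).$$
In both examples below, $\Gamma(r)>1$ for $|r|\le1$, which gives \eqref{G2} and \eqref{G3}. Consequently, once $b(k,\cdot)$ takes only the values $0$ and $1$, it does so forever, and its support grows by exactly one site on each side at each step.

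For (a), take $\Gamma=2\cdot\mathbf 1_{\{|r|\le2\}}$, so that $W=[-2,2]$. The smallest positive value of $b(k,\cdot)$ at least doubles at each step until it equals $1$. The speed is therefore $1$ for every $\theta$.

For (b), take $\Gamma(r)=e^{4-r^2}$. Then $D=\R$, and $W$ is bounded and contains $[-2,2]$. For $\theta=1$ the solution is $\mathbf 1_{\{|\ell|\le k\}}$.
\end{proof}

\section{Application to the models \eqref{epi} and \eqref{ide}}\label{sec appli}

Solutions of \eqref{epi} are understood in the mild sense, with $b$ bounded on finite time intervals. They satisfy $0<S\le1$.

\begin{proof}[Proof of Theorem \ref{th appli}]
\emph{Step 1. The epidemic is bounded.}\\
We multiply the equation for $S$ by a cutoff function in $x$ and integrate over a unit time interval. Since $0<S\le1$, the integral of $S\,\Gamma b$ over a cell is bounded independently of the cell. So $B$ is bounded. The decay of $\Gamma$ then implies that $\Gamma b$ is bounded, and hence so is $b$.

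\medskip\emph{Step 2. The two conditions hold for the epidemic.}\\
As $\gamma=S\Gamma$, \eqref{H1} holds. The Feynman--Kac formula and Jensen's inequality give
$$-\ln S(t,\cdot)\le\|\beta\|_\infty\int_0^te^{ds\Delta}(\Gamma b)(t-s,\cdot)\,ds .$$
This inequality replaces the exact change of unknown available when $d=\varrho=0$. For $|\xi|\le c$ we have $e^{-c|z|}\le e^{-\xi\cdot z}$, and $e^{ds\Delta}e^{-\xi\cdot z}=e^{ds|\xi|^2-\xi\cdot z}$. It follows that $-\ln S\le\E$ with
$$\Phi(j,r)=C\inf_{0\le\rho\le c}e^{d\rho^2j-\rho|r|}.$$
This function is bounded. On $\{|r|\ge\delta j\}$ it is at most $Ce^{-\rho|r|/2}$, for any $\rho\in(0,c]$ with $2d\rho\le\delta$. So \eqref{H2a}, \eqref{H2b} and \eqref{P} hold, with $\psi_L(E)=e^{-E}$.

If $\varrho>0$, we use instead $(\partial_t-d\Delta+\varrho)(1-S)\le\beta\,\Gamma b$. The same computation gives $1-S\le\E$ with a summable function $\Phi(j,r)=Ce^{-c'(j+|r|)}$. By the maximum principle, $S\ge\kappa:=\varrho/(\varrho+\|\beta\,\Gamma b\|_\infty)$. We may thus take $\psi_L(E)=\max\{\kappa,1-E\}$. Part (a) now follows from Theorem \ref{th main}.

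\medskip\emph{Step 3. The structured population.}\\
For \eqref{ide} we have $\gamma/\Gamma=A_{ij}(b(t',x'))/A_{ij}(0)$ wherever $\Gamma>0$, so \eqref{H1} holds. Let $\Phi(1,r)=\Phi(2,r)=e^{-c|r|}$, and $\Phi(j,r)=0$ for other $j$. For $\tau=1$ and $|z|\le L$, we have $|b(t',x')|\le C_L\E$, where $\E$ is evaluated in the cell of $p$. Indeed, this follows from $b\le\Gamma b$ when $t'\ge1$. When $t'=0$, it holds because $f$ is bounded, compactly supported and of positive mass. Hence \eqref{H2b} and \eqref{P} hold with
$$\psi_L(E)=\min_{A_{ij}(0)>0}\ \min_{u\ge0,\ |u|\le C_LE}\frac{A_{ij}(u)}{A_{ij}(0)} .$$
Since $\Phi$ is summable, Theorem \ref{th main} gives (b).
\end{proof}

\end{document}
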